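\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\width}{width}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Narrow trees and strong jump-traceability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Diamondstone, Greenberg and Turetsky that each strongly jump-traceable set lies Turing below a c.e.\ strongly jump-traceable set. One sequence of c.e.\ trees of polynomial width, fixed in advance, assigns a level to every binary string. Beyond a finite initial segment, a strongly jump-traceable set is the path that always turns towards the lower level. The change set of the obvious approximation of this path is strongly jump-traceable. The proof uses no cost functions, no randomness and no recursion theorem. The method also gives short proofs of the same authors' two theorems on cost functions.
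\end{abstract}

\maketitle

\section{Introduction}

Some notions of computational weakness are defined for arbitrary oracles and yet are governed by their computably enumerable instances. The best known is $K$-triviality: Nies \cite{Nies05} showed that every $K$-trivial set has a c.e.\ $K$-trivial set above it. This paper is about the same phenomenon for a combinatorial notion of weakness, due to Figueira, Nies and Stephan \cite{FNS}.

\begin{definition}
An \emph{order function} is a computable, nondecreasing, unbounded function $h$ with $h(0)>0$. A \emph{c.e.\ $h$-trace} for a partial function $\psi$ is a uniformly c.e.\ sequence of sets $S(z)$ such that $|S(z)|\le h(z)$ for all $z$, and $\psi(z)\in S(z)$ whenever $\psi(z)$ is defined. A set $A$ is \emph{strongly jump-traceable} if every $A$-partial computable function has a c.e.\ $h$-trace for every order function $h$.
\end{definition}

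The theory was first developed for c.e.\ sets. Cholak, Downey and Greenberg \cite{CDG} introduced the method of box promotion, and proved that the c.e.\ strongly jump-traceable sets are $K$-trivial and closed under join. Downey and Greenberg \cite{DG} proved $K$-triviality without assuming enumerability. Their conjecture that the c.e.\ members generate the whole class was confirmed by Diamondstone, Greenberg and Turetsky.

\begin{theorem}[{\cite[Theorem 1.5]{DGT}}]\label{thm:main}
If $A$ is strongly jump-traceable, then $A\le_{\mathrm T}W$ for some c.e.\ strongly jump-traceable set $W$.
\end{theorem}

The theorem transfers results from c.e.\ sets to all sets. It implies, for instance, that the strongly jump-traceable degrees form an ideal. See \cite{DGT} for further consequences and \cite{GT} for a survey. Our purpose is to prove Theorem~\ref{thm:main} directly from the definition.

\medskip

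The original proof passes through cost functions, for which we follow the conventions of \cite{DGT}. A \emph{cost function} is a function $c\colon\w\to[0,\infty)$ with $\lim_x c(x)=0$ which has a \emph{monotone approximation}: a computable array of nonnegative rationals $c_s(x)$, nonincreasing in $x$ and nondecreasing in $s$, with $\lim_s c_s(x)=c(x)$. A computable approximation $\seq{B_s}$ pays $c_s(x)$ at stage $s$ if $x$ is least with $B_s(x)\ne B_{s-1}(x)$. A set \emph{obeys} $c$ if, for some monotone approximation of $c$, some computable approximation of the set pays a finite total.

For rational $\epsilon>0$, the first \emph{$\epsilon$-marker} of $\seq{c_s}$ is $0$, and the marker after $m$ is the least $s>m$ with $c_s(m)\ge\epsilon$, if there is one. The function $c$ is \emph{benign} \cite{GN} if, for some monotone approximation, a bound on the number of $\epsilon$-markers can be computed from $\epsilon$. In \cite{DGT}, Theorem~\ref{thm:main} is deduced from the next two results.

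\begin{theorem}[{\cite[Theorem 1.12]{DGT}}]\label{thm:benign}
The strongly jump-traceable sets are exactly the sets that obey all benign cost functions.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.13]{DGT}}]\label{thm:cost}
Some benign cost function $c$ has the following property. If $A$ obeys $c$, then there is a c.e.\ set $W\ge_{\mathrm T}A$ that obeys every cost function obeyed by $A$.
\end{theorem}

That route has three parts. A box-promotion construction gives obedience. A second construction builds $c$ together with infinitely many speed-ups of an approximation of $A$. Finally, the step from obedience back to strong jump-traceability is imported from \cite{GN,GHN}.

Later work offers alternatives to these parts. Greenberg, Miller, Nies and Turetsky \cite{GMNT} find, above each $K$-trivial set, a c.e.\ set computable from the same Martin-L\"of random oracles; their proof rests on the golden run method. Greenberg, Nies and Turetsky \cite{GNT} prove a partial relativisation of Theorem~\ref{thm:benign}. One direction is again an adaptive promotion construction. For the other they give a short argument, which assumes that the set is already known to be jump-traceable.

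We replace all three parts by one fixed family of trees and one explicit approximation. The approximation is defined before any order function is considered, and there are no requirements to meet.

Several ingredients come from earlier work. The test in Proposition~\ref{prop:narrow} is the hypercube test of \cite{DGT}, in a form close to that of \cite{GNT}, separated here from the construction around it. Promotion originates in \cite{CDG}; its use at splittings is from \cite{DGT}, and the count of splittings by leaves appears in \cite{GNT}. Our universal trees are modelled on the universal traces used in \cite{GN}. Change sets are due to Nies (see \cite{NiesBook}). In Proposition~\ref{prop:W}, certified computations are counted as in \cite[Section 2]{GNT}, and the passage from each level to the one below is a static counterpart of the drip feeding in \cite[Section 3]{DGT}. What is new, to our knowledge, is the approximation by least levels, and the fact that its change set is strongly jump-traceable with no further adjustment.

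Sections~\ref{sec:trees} and~\ref{sec:ce} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:cost}, which is not needed for it, recovers Theorems~\ref{thm:benign} and~\ref{thm:cost}.

\section{Strongly jump-traceable sets lie on narrow trees}\label{sec:trees}

Strings are finite and binary, and $n,m,e$ range over positive integers when they index sequences. A \emph{tree} is a set of strings closed under initial segments. The tree \emph{generated} by a set of strings consists of the empty string and all initial segments of members of the set.

The \emph{width} of a tree is the supremum of the sizes of its antichains. The width of a union is at most the sum of the widths. A string $\rho$ \emph{splits} in a tree $T$ if $\rho0,\rho1\in T$, and we call $\rho0$ and $\rho1$ \emph{siblings}. At most $\width(T)$ strings split in $T$, because a nonempty finite tree with $r$ splitting strings has $r+1$ leaves.

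\subsection{Testing}

We use strong jump-traceability only through the following property.

\begin{definition}
A \emph{request} is a uniformly c.e.\ sequence $\seq{R_n}$ of sets of numbers such that $|R_n|$ is bounded by a computable function of $n$. A set $A$ is \emph{narrow} if for every request $\seq{R_n}$ there are uniformly c.e.\ trees $T_n$, with $\width(T_n)\le n$, such that $A\rest x\in T_n$ for all $x\in R_n$.
\end{definition}

\begin{proposition}\label{prop:narrow}
Every strongly jump-traceable set is narrow.
\end{proposition}

\begin{proof}
Let $A$ be strongly jump-traceable. Suppose that $\psi(n,i)$ is $A$-partial computable, where for each $n$ the input $i$ ranges over a nonempty finite set computed from $n$. Then $\psi$ has a c.e.\ trace whose $(n,i)$-component has size at most $n$. To see this, lay out the inputs in consecutive blocks, one for each $n$, and use the order function with value $n$ on the $n$th block. We apply this observation twice.

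Let $\seq{R_n}$ be a request, with $|R_n|<g(n)$ and $g$ computable. First trace the function sending $(n,i)$, for $i<g(n)$, to $A\rest x$, where $x$ is the $i$th number enumerated into $R_n$. Merging the components for each $n$, we can uniformly enumerate a list $\s^n_0,\s^n_1,\dots$ of at most $ng(n)$ distinct strings, which includes $A\rest x$ for all $x\in R_n$.

Next, for $F\subseteq\{0,\dots,ng(n)-1\}$, let $\theta(n,F)$ be the least $j\in F$ such that $\s^n_j$ is defined and $\s^n_j\prec A$. The oracle $A$ can search for $j$ as the list appears, so $\theta$ has a c.e.\ trace $S$ with $|S(n,F)|\le n$. Say that $\s^n_i$ is \emph{accepted} at $n$ if
\[
\text{for every $F\ni i$ there is $j\in F\cap S(n,F)$ with $\s^n_j$ comparable with $\s^n_i$.}
\]
This condition is c.e., uniformly in $n$ and $i$. Let $T_n$ be the tree generated by the strings accepted at $n$.

If $\s^n_i\prec A$ then $\s^n_i$ is accepted, since $j=\theta(n,F)$ works for each $F\ni i$. So $A\rest x\in T_n$ for $x\in R_n$. Now let $F$ be the set of indices of an antichain of accepted strings. For $i\in F$, the only possible witness for this $F$ is $j=i$. Hence $F\subseteq S(n,F)$, and $|F|\le n$. An antichain in $T_n$ with more than $n$ members would extend to an antichain of accepted strings of the same size. So $\width(T_n)\le n$.
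\end{proof}

\subsection{Levels}

We now merge all sequences of narrow trees into one.

\begin{definition}
A \emph{scale} is a uniformly c.e.\ sequence $V_1\subseteq V_2\subseteq\cdots$ of trees of finite width whose union contains every string. The \emph{level} $k(\s)$ of a string $\s$ is the least $n$ with $\s\in V_n$. A set $A$ \emph{follows} the scale if, for almost all $x$, the level of $A\rest(x+1)$ is strictly smaller than the level of its sibling.
\end{definition}

\begin{lemma}\label{lem:scale}
There is a scale $\seq{V_n}$, with $\width(V_n)\le n^3$, such that the following hold for every narrow set $A$.
\begin{enumerate}
\item[(a)] If $\seq{R_n}$ is a request, then for almost all $n$ we have $k(A\rest x)<n$ for all $x\in R_n$.
\item[(b)] $A$ follows the scale.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\seq{T^e_m}_m$ be the $e$th uniformly c.e.\ sequence of trees, modified by ignoring any enumeration that would raise the width of $T^e_m$ above $m$. Every uniformly c.e.\ sequence of trees $T_m$ with $\width(T_m)\le m$ occurs in this list. Let
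\[
V_n=\bigcup_{e,m\le n}T^e_m .
\]
These trees form a scale, and $\width(V_n)\le n^3$.

For (a), apply narrowness to the shifted request $\seq{R_{n+1}}$. There is an $e$ such that $A\rest x\in T^e_n$ for all $n$ and all $x\in R_{n+1}$. For $n\ge e$ we have $T^e_n\subseteq V_n$, and so $k(A\rest x)<n+1$.

For (b), let
\begin{equation}\label{eq:split}
P_n=\{|\rho|+1:\rho\text{ splits in }V_n\}.
\end{equation}
This is a request, since $|P_n|\le\width(V_n)$. Let $n_x$ be the larger of the levels of $A\rest(x+1)$ and its sibling. Then $x+1\in P_{n_x}$. Each $P_n$ is finite, so $n_x\to\infty$. By (a), $k(A\rest(x+1))<n_x$ for almost all $x$, which proves (b).
\end{proof}

\section{A c.e.\ set above a narrow set}\label{sec:ce}

\subsection{Discussion}

A set that follows a scale has an obvious approximation: at each string, turn towards the extension whose level currently looks lower. This approximation abandons a string of level at most $n$ only at a splitting of $V_n$, and it can return to that string only after the string's level has dropped. So such changes are few. We let $W$ record all changes. A computation from $W$ with use $u$ is then well protected once the current version of $A\rest u$ has a low level.

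It remains to see that the true computations receive a low level. We request, in $R_n$, the uses of the relevant computations that have \emph{already} reached level $n$. There are few of these, because they are protected. Lemma~\ref{lem:scale}(a) then says that a true one cannot stop at level $n$.

\subsection{Construction}\label{sub:construction}

Let $\seq{V_n}$ be any scale, and let $A$ follow it. Let $V_{n,s}$ be the finite subtree of $V_n$ enumerated by stage $s$. Let $k_s(\s)$ be the least $n\le s$ with $\s\in V_{n,s}$, or $\infty$ if there is none. Then $k_s(\s)$ is computable, nonincreasing in $s$, and eventually equal to $k(\s)$. Also, $k_s(\s)\le k_s(\tau)$ when $\s\preceq\tau$.

Of two siblings, the one \emph{preferred} at stage $s$ is the one with the smaller value of $k_s$, with ties going to the one ending in $0$. Fix $x_0$ such that $A\rest(x+1)$ has a smaller level than its sibling for all $x\ge x_0$. Define $A_s\in2^\w$ by starting with $A\rest x_0$ and repeatedly passing to the one-bit extension preferred at stage $s$. Let
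\[
W_t=\{\seq{x,j}: A_s(x)\ne A_{s+1}(x)\text{ for more than $j$ stages }s<t\},
\qquad W=\bigcup_t W_t,
\]
where the pairing function satisfies $\seq{x,j}\ge x$.

\subsection{Verification}

For each $x\ge x_0$, the string $A\rest(x+1)$ is preferred at almost all stages. By induction on $x$, it follows that $\lim_sA_s=A$. The set $W$ is c.e. It computes $A$, because $A(x)\equiv A_0(x)+j\pmod 2$ for the least $j$ with $\seq{x,j}\notin W$.

Call $s$ a \emph{change} if $A_{s+1}\ne A_s$. In that case let $\alpha_s$ be the shortest initial segment of $A_s$ that is not an initial segment of $A_{s+1}$. The \emph{rank} of the change is $k_s(\alpha_s)$.

\begin{lemma}\label{lem:changes}
Let $n$ be a positive integer.
\begin{enumerate}
\item[(a)] At most $2\width(V_n)$ changes have rank $n$.
\item[(b)] Suppose that $s<t$ and $k_s(A_s\rest u)\le n$. If $A_t\rest u\ne A_s\rest u$ or $W_t\rest u\ne W_s\rest u$, then there is a change of rank at most $n$ in $[s,t)$.
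\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s$ be a change of rank $n$, let $\alpha=\alpha_s$, and let $\beta$ be its sibling. Since $\beta$ is preferred at stage $s+1$, we have $k_{s+1}(\beta)\le k_{s+1}(\alpha)\le n$. So the common parent of $\alpha$ and $\beta$ splits in $V_n$. This leaves at most $2\width(V_n)$ possibilities for $\alpha$.

Suppose that a later change $t$ of rank $n$ also has $\alpha_t=\alpha$. Then $k_t(\alpha)=k_{s+1}(\alpha)=n$, while $k_t(\beta)\le k_{s+1}(\beta)$. So $\beta$ is still preferred at stage $t$, contradicting $\alpha\prec A_t$.

(b) In either case there is some $r\in[s,t)$ with $A_{r+1}\rest u\ne A_r\rest u$. For the least such $r$ we have $\alpha_r\preceq A_r\rest u=A_s\rest u$. Hence $k_r(\alpha_r)\le k_s(A_s\rest u)\le n$.
\end{proof}

\begin{proposition}\label{prop:W}
If $A$ is narrow and $\seq{V_n}$ is the scale of Lemma~\ref{lem:scale}, then $W$ is strongly jump-traceable.
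\end{proposition}

\begin{proof}
Fix a Turing functional $\Phi$ and an order function $h$. Let $E(z,n)$ be the set of pairs $(u,y)$ such that, at some stage $s$,
\[
\Phi_s^{W_s}(z)\text{ converges to $y$ with use $u$,}\quad\text{and}\quad k_s(A_s\rest u)\le n.
\]
These sets are uniformly c.e., and they increase with $n$.

If stages $s<t$ witness different pairs in $E(z,n)$, then $W_t$ and $W_s$ differ below the use at stage $s$. By Lemma~\ref{lem:changes}(b), there is a change of rank at most $n$ in $[s,t)$. By Lemma~\ref{lem:changes}(a), there are at most $\sum_{m\le n}2m^3\le 2n^4$ such changes in all. Therefore
\begin{equation}\label{eq:E}
|E(z,n)|\le 2n^4+1 .
\end{equation}
Define
\begin{align*}
S(z)&=\{y:(u,y)\in E(z,n)\text{ for some $u$ and some $n$ with }2n^4<h(z)\},\\
R_n&=\{u:(u,y)\in E(z,n)\text{ for some $y$ and some $z$ with }2n^4\ge h(z)\}.
\end{align*}
Both sequences are uniformly c.e. Applying \eqref{eq:E} to the largest $n$ with $2n^4<h(z)$, if there is one, gives $|S(z)|\le h(z)$. The number of $z$ with $h(z)\le 2n^4$ is finite and computable from $n$, so \eqref{eq:E} also shows that $\seq{R_n}$ is a request. By Lemma~\ref{lem:scale}(a), fix $n_0$ such that $k(A\rest u)<n$ whenever $n>n_0$ and $u\in R_n$.

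Suppose that $h(z)>2n_0^4$ and that $\Phi^W(z)$ converges to $y$ with use $u$. Let $n=k(A\rest u)$. Every sufficiently late stage witnesses that $(u,y)\in E(z,n)$. If $2n^4\ge h(z)$, then $n>n_0$ and $u\in R_n$, so $k(A\rest u)<n$, a contradiction. Hence $2n^4<h(z)$, and $y\in S(z)$.

Thus $S$ traces $\Phi^W$ on all but finitely many inputs. Replacing the exceptional components by the correct singletons gives a c.e.\ $h$-trace for $\Phi^W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be strongly jump-traceable. It is narrow by Proposition~\ref{prop:narrow}, so it follows the scale of Lemma~\ref{lem:scale}. The construction gives a c.e.\ set $W\ge_{\mathrm T}A$, and $W$ is strongly jump-traceable by Proposition~\ref{prop:W}.
\end{proof}

We have in fact shown that every narrow set is computable from a strongly jump-traceable set, and so is strongly jump-traceable itself. The two properties are therefore equivalent.

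\section{Recovering the theorems on cost functions}\label{sec:cost}

\subsection{Costs and widths}

The \emph{weight} of a sequence of trees $\seq{T_n}$ is $\sum_n2^{-n}\width(T_n)$. The next two lemmas translate between trees and obedience.

\begin{lemma}\label{lem:to-cost}
Let $A$ follow a scale of finite weight, and let $W$ be as in Section~\ref{sub:construction}. Suppose that $d$ is a cost function and that, for some rational $C>0$,
\begin{equation}\label{eq:dominate}
d(x)\le C\,2^{-k(A\rest(x+1))}\quad\text{for all }x.
\end{equation}
Then both $A$ and $W$ obey $d$.
\end{lemma}

\begin{proof}
Take a monotone approximation of $d$, truncated so that $d_i(x)=0$ for $x\ge i$. By \eqref{eq:dominate}, we can compute stages $s_0<s_1<\cdots$ such that
\[
d_{i+1}(x)\le C\,2^{-k_{s_i}(A_{s_i}\rest(x+1))}\quad\text{for all }x\le i,
\]
where $2^{-\infty}=0$. Consider either of the approximations $\seq{A_{s_i}}$ and $\seq{W_{s_i}}$. Suppose that it pays a nonzero amount $d_{i+1}(x)$ at step $i+1$. Then $x\le i$, and Lemma~\ref{lem:changes}(b) gives a change in $[s_i,s_{i+1})$ whose rank $n$ satisfies $d_{i+1}(x)\le C2^{-n}$. By Lemma~\ref{lem:changes}(a), the total paid is at most $2C$ times the weight of the scale.
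\end{proof}

\begin{lemma}\label{lem:to-trees}
Let $\seq{B_s}$ be a computable approximation of $A$, and let $\seq{d_s}$ be a monotone approximation of a cost function $d$. Let $N(\epsilon)$ be the number of stages at which $\seq{B_s}$ pays more than $\epsilon$. There are trees $U(\epsilon)$, c.e.\ uniformly in the rational $\epsilon>0$, such that $\width(U(\epsilon))\le N(\epsilon)+1$, and $A\rest(x+1)\in U(\epsilon)$ whenever $d(x)>\epsilon$.
\end{lemma}

\begin{proof}
Let $U(\epsilon)$ be generated by the strings $B_s\rest(x+1)$ with $d_s(x)>\epsilon$. It contains the required initial segments of $A$. Incomparable generators come from different stages $s<t$. If the earlier one is $B_s\rest(x+1)$, then the approximation changes at or below $x$ at some stage in $(s,t]$, and there it pays more than $\epsilon$. Ordering an antichain of generators by their stages gives the bound on the width.
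\end{proof}

As in \cite[Section 2]{GNT}, we can turn a request $R=\seq{R_n}$ into a cost function:
\[
c^R(x)=\max\bigl(\{0\}\cup\{1/n: R_n\text{ has an element greater than }x\}\bigr).
\]
This tends to $0$ because each $R_n$ is finite. For a monotone approximation, use at stage $s$ only the indices $n\le s$ and the elements at most $s$ enumerated so far. If $m<m'$ are consecutive $\epsilon$-markers, then $(m,m']$ meets $R_n$ for some $n\le1/\epsilon$. So there are at most $1+\sum_{n\le1/\epsilon}|R_n|$ markers, and $c^R$ is benign.

\subsection{The two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:benign}]
Let $A$ be strongly jump-traceable and let $c$ be benign. We use the scale of Lemma~\ref{lem:scale}, which has finite weight. The sets $R_n$ of $2^{-n}$-markers, for an approximation witnessing benignity, form a request. If $c(x)>2^{-n}$, then $x$ is smaller than the last of these markers. So by Lemma~\ref{lem:scale}(a), for almost all $n$,
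\[
c(x)>2^{-n}\quad\Longrightarrow\quad k(A\rest(x+1))<n .
\]
Thus $c(x)\le2^{-k(A\rest(x+1))}$ unless $k(A\rest(x+1))$ is one of finitely many exceptional levels. Since $c$ is bounded, it satisfies \eqref{eq:dominate}. By Lemma~\ref{lem:to-cost}, $A$ obeys $c$.

Conversely, let $A$ obey all benign cost functions, and let $R$ be a request. Take an approximation witnessing that $A$ obeys $c^R$. By making it constant on a long enough initial run of stages, we may assume that it pays less than $1/2$ in total. Then $N(1/(2n))<n$. So the tree $U(1/(2n))$ of Lemma~\ref{lem:to-trees} has width at most $n$, and it contains $A\rest x$ for all $x\in R_n$. Hence $A$ is narrow, and so strongly jump-traceable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
We use a different scale. Let $\seq{T^e_m}_m$ now be the $e$th uniformly c.e.\ sequence of trees, modified by ignoring any enumeration that would raise its weight above $e$. Every uniformly c.e.\ sequence has arbitrarily large indices, so all those of finite weight occur in this list. Let $V_n=\bigcup_{e+m\le n}T^e_m$. This is a scale of weight at most $\sum_e e\,2^{1-e}=4$.

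For this scale, \eqref{eq:dominate} holds whenever $A$ obeys $d$. Indeed, apply Lemma~\ref{lem:to-trees} to approximations witnessing obedience. The sum $\sum_n2^{-n}N(2^{-n})$ is at most twice the total paid, so $\seq{U(2^{-n})}_n$ has finite weight. Hence there is an $e$ with $U(2^{-n})\subseteq V_{n+e}$ for all $n$. So $d(x)>2^{-n}$ implies $k(A\rest(x+1))\le n+e$. As $d$ is bounded, \eqref{eq:dominate} follows.

Define $P=\seq{P_n}$ by \eqref{eq:split} for the present scale. It is a request, since $|P_n|\le 2^{n+2}$. Let $c=c^P$, and suppose that $A$ obeys $c$. Again let $n_x$ be the larger of the levels of $A\rest(x+1)$ and its sibling, so that $x+1\in P_{n_x}$ and $n_x\to\infty$. For some constant $C$,
\[
1/n_x\le c(x)\le C\,2^{-k(A\rest(x+1))}.
\]
Hence $k(A\rest(x+1))\le\log_2(Cn_x)<n_x$ for almost all $x$, and $A$ follows the scale. Section~\ref{sub:construction} gives a c.e.\ set $W\ge_{\mathrm T}A$. By Lemma~\ref{lem:to-cost} and the previous paragraph, $W$ obeys every cost function obeyed by $A$.
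\end{proof}

\end{document}
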